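\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\KL}{KL}

\title{Sums of Markov Dependent Random Matrices\\ Concentrate at the Scalar Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a sum of bounded, centered, time-dependent $d\times d$ Hermitian functions of a Markov chain with an absolute spectral gap. We show that $\log\E e^{\theta\lmax(S)}$ exceeds $\max_{|v|=1}\log\E e^{\theta v^*Sv}$ by at most $\theta\Delta$, where $\Delta$ has the size of the matrix Bernstein estimate for the mean. Scalar Chernoff bounds therefore hold for the largest eigenvalue after a shift by $\Delta$, with the same exponent and no dimensional prefactor. This covers every $\theta$ below the Bernstein threshold, and fails above it. The order of $\Delta$ is optimal. We also give explicit Hoeffding and Bernstein inequalities governed by the weak variance, which can be $d$ times smaller than the variance proxy of Neeman, Shi and Ward. The proof passes to tensor powers and perturbs around an exponentially tilted chain.
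\end{abstract}

\section{Introduction}
The inequalities of Hoeffding and Bernstein are the standard way to control a sum of bounded independent variables \cite{BLM}. Both survive when independence is replaced by a Markov chain with a spectral gap \cite{Lez,LP,FJS,JSF}, and both survive when the summands are Hermitian matrices \cite{AW,Tr12}.

Garg et al.\ \cite{GLSS} made the two extensions at once for walks on expanders. Neeman, Shi and Ward \cite{NSW} then treated time-dependent functions of a nonreversible chain on a general state space. Let $S=\sum_jF_j(s_j)$, where the $F_j$ are centered $d\times d$ real symmetric functions of norm at most $\M$ and the chain has absolute spectral gap $1-\lambda$. With $\alpha=(1+\lambda)/(1-\lambda)$, their Bernstein inequality reads
\begin{equation}\label{eq:NSW}
\Pr(\lmax(S)\ge t)\le d^{2-\pi/4}\exp\left(\frac{-\pi^2t^2/32}{\alpha\sum_j\|\E F_j^2\|+\frac{8\M t}{\pi(1-\lambda)}}\right).
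\end{equation}

Since $\lmax(S)=\max_{|v|=1}v^*Sv$, the most one can ask is that $\lmax(S)$ have the tail of the worst scalar sum $v^*Sv$. The bound \eqref{eq:NSW} falls short of this in two ways that better constants cannot repair. Its variance can be $d$ times that of every $v^*Sv$, even for i.i.d.\ summands. It also sees the chain only through $\lambda$, while the scalar sums may concentrate much better than the gap suggests.

We remove both losses. Our main result, Theorem \ref{thm:main}, says that
\[
\max_{|v|=1}\E e^{\theta v^*Sv}\le \E e^{\theta\lmax(S)}\le e^{\theta\Delta}\max_{|v|=1}\E e^{\theta v^*Sv},
\qquad
\Delta\asymp\sqrt{\frac{\|\sum_j\E F_j^2\|\log d}{1-\lambda}}+\frac{\M\log d}{1-\lambda}.
\]
The scalar moment generating functions here are those of the given chain and functions, at the same $\theta$. The result covers the interval $0<\theta<\log(1/\lambda)/\M$ used in the proof of \eqref{eq:NSW}, with a constant that is uniform away from the right endpoint. Beyond that endpoint it is false.

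\subsection{Related work}
The closest results assume, as we do, only a spectral gap. Besides \cite{GLSS,NSW}, they include those of Qiu et al.\ \cite{Qiu} and, for scalar multiples of fixed matrices, Rao \cite{Rao}. Song \cite{Song} recently obtained the matrix Hoeffding inequality with prefactor $d$ and the sharp scalar constant, and improved the constants in \eqref{eq:NSW}. Kachaiev \cite{Kac} gave a short proof of the Hoeffding inequality of \cite{NSW}. Under other hypotheses, Van Werde and Sanders \cite{VS} prove universality for $\psi$-mixing chains, Peng, Xin and Zhang \cite{PXZ} obtain the long-run matrix variance for geometrically ergodic chains, and Zanetti \cite{Zan} treats time-inhomogeneous chains.

For independent summands, tails governed by the weak variance follow from Talagrand's inequality \cite{Tal}; see also \cite{Tr26}. Adamczak \cite{Ada} extends Talagrand's inequality to regenerative chains. That route is not available under a spectral gap alone (Proposition \ref{prop:sharp}(3)). In form, our main theorem resembles the mean-field approximations of \cite{CD,Eld,Aug} for product measures.

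Several of our techniques are borrowed. We interpolate products of exponentials as in \cite{SBT,GLSS}, and subtract a variance term inside the exponential as in \cite{Tr12}. Lemma \ref{lem:LP} builds on the Le\'on--Perron factorization and Schur complement bound of \cite{LP,FJS,Kac}. Testing tensor powers on product vectors is familiar from quantum spin systems \cite{Lieb}. The Hoeffding proof adapts an inequality of Delyon \cite{Del}, and the mixing argument follows Harris's theorem \cite{HM}. Lemma \ref{lem:prior} combines matrix multiplicative weights \cite{AK} with the PAC-Bayesian method (see \cite{Zhi}).

\section{Main Results}\label{sec:results}
We use the following assumptions. Throughout, $v$ ranges over the unit vectors of $\mathbb C^d$.

\begin{assumption}\label{a:chain}
The sequence $(s_j)$ is a stationary Markov chain on a measurable space $\mathcal X$, with kernel $P$ and marginal $\mu$. For some $\lambda\in[0,1)$ we have $\|P-\Pi\|\le\lambda$ on $L^2(\mu)$, where $\Pi$ is the projection onto constants.
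\end{assumption}

\begin{assumption}\label{a:F}
The functions $F_1,\dots,F_n$ on $\mathcal X$ are square integrable, have mean zero, and take values in the Hermitian $d\times d$ matrices. We put $S=\sum_jF_j(s_j)$.
\end{assumption}

\begin{assumption}\label{a:H}
There are constants $0<\tau_*\le\tau$ such that, almost surely, $\|\sum_jF_j(s_j)^2\|\le\tau^2$ and $\max_v\sum_j(v^*F_j(s_j)v)^2\le\tau_*^2$.
\end{assumption}

\begin{assumption}\label{a:B}
$\|F_j(x)\|\le\M$ for all $j$ and $x$.
\end{assumption}

The matrix variance, the weak variance and the scalar cumulant generating functions are
\[
\sigma^2=\Big\|\sum_j\E F_j^2\Big\|,\qquad \sigma_*^2=\max_v\sum_j\E(v^*F_jv)^2,\qquad \Lambda_v(\theta)=\log\E e^{\theta v^*Sv}.
\]
We always have $\sigma_*^2\le\sigma^2\le\sum_j\|\E F_j^2\|$.

\begin{theorem}[Reduction to the scalar case]\label{thm:main}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. Suppose Assumptions \ref{a:chain}, \ref{a:F} and \ref{a:B} hold with $\lambda\ge\varepsilon$, and put
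\[
\Delta=C_\varepsilon\left(\sqrt{\frac{\sigma^2\log d}{1-\lambda}}+\frac{\M\log d}{1-\lambda}\right).
\]
Then for $0<\theta\le(1-\varepsilon)\log(1/\lambda)/\M$,
\begin{equation}\label{eq:main}
\E\exp\Big(\max_v\big[\theta v^*Sv-\Lambda_v(\theta)\big]\Big)\le e^{\theta\Delta}.
\end{equation}
In particular, for every deterministic Hermitian $A$ and every $t>0$,
\begin{gather}
0\le\log\E e^{\theta\lmax(A+S)}-\max_v\log\E e^{\theta v^*(A+S)v}\le\theta\Delta,\label{eq:two}\\
\Pr(\lmax(S)\ge\Delta+t)\le\max_v e^{\Lambda_v(\theta)-\theta t}.\label{eq:tail}
\end{gather}
\end{theorem}

The condition $\lambda\ge\varepsilon$ excludes no chain, because $\lambda$ is only an upper bound for $\|P-\Pi\|$. Every $\theta$ with $\|P-\Pi\|e^{\theta\M}<1$ is thus covered by some $\varepsilon$. By \eqref{eq:tail}, any estimate of $\max_v\Lambda_v(\theta)$ in this range passes to $\lmax(S)$ unchanged, whether it uses the asymptotic variance, reversibility or an exact computation.

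We have not tracked $C_\varepsilon$. The next two theorems replace $\Lambda_v$ by a worst-case estimate, and all their constants are explicit. For an integer $k\ge1$, let
\[
\alpha=\frac{1+\lambda}{1-\lambda},\qquad\beta=\frac\alpha2-\frac1{6\alpha},\qquad
\sigma_k^2=\sigma_*^2+\frac{\sigma^2-\sigma_*^2}{k},\qquad \tau_k^2=\tau_*^2+\frac{\tau^2-\tau_*^2}{k}.
\]

\begin{theorem}[Weak variance Hoeffding]\label{thm:H}
Under Assumptions \ref{a:chain}, \ref{a:F} and \ref{a:H}, for all $k\ge1$ and $\theta,t>0$,
\[
\E e^{\theta\lmax(S)}\le d^k e^{\alpha\tau_k^2\theta^2/2},\qquad
\Pr\Big(\lmax(S)\ge\tfrac32\tau\sqrt{\alpha\log d}+t\Big)\le\exp\left(\frac{-t^2}{2\alpha\tau_*^2}\right).
\]
\end{theorem}

If $\|F_j\|\le b_j$, we may take $\tau^2=\sum_jb_j^2$, and $k=1$ gives the bound of \cite{Song} for symmetric ranges. We do not recover the refinement $(b_j-a_j)^2/4$ that \cite{NSW,Song} obtain for asymmetric ranges $[a_j,b_j]$.

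\begin{theorem}[Weak variance Bernstein]\label{thm:B}
Under Assumptions \ref{a:chain}, \ref{a:F} and \ref{a:B}, for all $k\ge1$ and all $\theta>0$ with $\lambda e^{\theta\M}<1$,
\[
\E e^{\theta\lmax(S)}\le d^k\exp\left(\frac{\sigma_k^2}{\M^2}\Big(e^{\theta\M}-\theta\M-1+\frac{\lambda(e^{\theta\M}-1)^2}{1-\lambda e^{\theta\M}}\Big)\right).
\]
For all $k\ge1$ and $t>0$,
\[
\Pr(\lmax(S)\ge t)\le d^k\exp\left(\frac{-t^2/2}{\alpha\sigma_k^2+\beta\M t}\right).
\]
For every $u>0$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:quantile}
\lmax(S)\le2\sqrt{\alpha(\sigma^2\log d+\sigma_*^2u)}+\beta\M(\log d+2u).
\end{equation}
\end{theorem}

The case $k=1$ implies \eqref{eq:NSW}, but the main gain comes from larger $k$. Consider the \emph{sphere example}: $\mu$ is uniform on the unit sphere of $\mathbb C^d$, $P=\lambda I+(1-\lambda)\Pi$ and $F_j(x)=xx^*-I/d$. Here
\[
\M=1,\qquad \sigma^2=\sum_j\|\E F_j^2\|=\frac{n(d-1)}{d^2},\qquad\sigma_*^2=\frac{\sigma^2}{d+1}.
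\]
Moving the sum inside the norm gains nothing in this example, whereas the weak variance gains a factor $d+1$.

The following proposition, proved in the appendix, describes the limits of Theorem \ref{thm:main}.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\mathcal G(\theta)=\log\E e^{\theta\lmax(S)}-\max_v\Lambda_v(\theta)$, and take $\M=1$.
\begin{enumerate}
\item For every $\lambda\in(0,1)$ and $\theta>\log(1/\lambda)$, there are examples with $\sigma=O(1)$ and $d=O(n)$ in which $\mathcal G(\theta)\ge n(\theta-\log(1/\lambda))-2$.
\item For $\lambda\ge1/2$, neither term of $\Delta$ can be reduced by more than a constant factor.
\item There are examples with $\lambda=\sqrt{13}/7<e^{-1/2}$ and $\sigma\le1$ in which $\E\|S\|=O(\log n)$ and $\mathcal G(1/2)\ge0.4n-O(1)$. Hence $\Delta$ cannot be replaced by a multiple of $\E\|S\|+\sigma+\M$.
\end{enumerate}
\end{proposition}

\subsection{Roadmap}
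We replace $F_j$ by the average of $k$ copies of it, acting on $(\mathbb C^d)^{\otimes k}$. On a product vector, the second moment of this average is the scalar second moment up to an error of order $1/k$. To exploit this, we keep the variance as a matrix inside the exponential and test on product vectors only at the end.

Section \ref{sec:starting} reduces such compensated exponential moments to products of operators. Section \ref{sec:operator} bounds these products twice. The first bound uses only the gap and gives Theorems \ref{thm:H} and \ref{thm:B}. The second, Lemma \ref{lem:pert}, is the core of the paper: it separates off a scalar part of the summands and retains the exact moment generating function of that part. Section \ref{sec:final} shows that a suitable scalar part can be chosen for every $v$ at an entropy cost of $2k\log d$, and optimizes over $k$.

\section{Preliminaries}
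\subsection{Notation}
For a function $\phi$ on $\mathcal X$, we write $\E\phi$ for its mean under $\mu$, $\phi^\circ=\phi-\E\phi$, and $\|\phi\|$ for its $L^2(\mu)$ norm. Functions are identified with the corresponding multiplication operators.

Let $\K$ be the space of complex $N\times N$ matrices with the Frobenius norm $|\cdot|$. A matrix $A$ defines two operators on $\K$,
\[
A^\otimes u=AuA^*,\qquad A^\oplus u=Au+uA^*,
\]
and $(e^A)^\otimes=e^{A^\oplus}$. If $Y$ is Hermitian with eigenvalues $y_a$ and $z\in\mathbb C$, then $(zY)^\oplus$ is normal, with eigenvalues $zy_a+\bar zy_{a'}$ and real part $(\re z)Y^\oplus$.

\subsection{Markov chains}
An operator on $L^2(\mu)$ acts entrywise on $L^2(\mu;\K)$ with the same norm. It commutes with every operator on $\K$ that does not depend on $x$. Splitting off the mean gives
\begin{equation}\label{eq:P}
\|P\phi\|^2\le\lambda^2\|\phi\|^2+(1-\lambda^2)|\E\phi|^2.
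\end{equation}
Let $\hat P=\lambda I+(1-\lambda)\Pi$ be the Le\'on--Perron operator. Then $P=\hat P^{1/2}U\hat P^{1/2}$ for the contraction $U=\Pi+\lambda^{-1}(P-\Pi)$, or $U=\Pi$ if $\lambda=0$.

\subsection{Behavior in tensored space}
Given $\theta$ and $k$, let $N=d^k$, let $F_j^{(a)}$ denote $F_j$ acting on the $a$th factor of $(\mathbb C^d)^{\otimes k}$, and set
\begin{equation}\label{eq:X}
X_j=\frac\theta k\sum_{a=1}^kF_j^{(a)}.
\end{equation}
Then $\E X_j=0$ and $\|X_j(x)\|\le\theta\|F_j(x)\|$. For $\mathbf v=v^{\otimes k}$ and real $y$, expanding the square gives
\begin{equation}\label{eq:symbol}
\mathbf v^*X_j\mathbf v=\theta v^*F_jv,\qquad
\mathbf v^*(X_j-\theta yI)^2\mathbf v=\theta^2\left[(v^*F_jv-y)^2+\frac{v^*F_j^2v-(v^*F_jv)^2}{k}\right].
\end{equation}

\section{Starting point}\label{sec:starting}
We need a variant of the multi-matrix Golden--Thompson inequality in which some exponents are not linear in the interpolation variable. Let $\mathbf I\in L^2(\mu;\K)$ be the constant function equal to the identity matrix, so that $\|\mathbf I\|^2=N$.

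\begin{lemma}\label{lem:interp}
Let each $G_j(z,x)$ be a finite product of $N\times N$ matrices of the form $e^{zH(x)}$, with $H$ Hermitian, or $e^{-(z-z^3)W}$, with $W\succeq0$. Suppose $G_j(z,\cdot)$ is bounded when $\re z=1/2$. Then
\[
\E\exp\lmax\Big(\sum_j\partial_zG_j(0,s_j)\Big)\le\sup_{\re z=1/2}\ip{\mathbf I}{PG_1^\otimes PG_2^\otimes\cdots PG_n^\otimes\,\mathbf I}.
\]
\end{lemma}

\begin{proof}
We use Hirschman's lemma \cite{Hir} (see also \cite{SBT}). It states that if $g$ is entire, bounded on $0\le\re z\le1$, and of modulus at most $1$ on the imaginary axis, then for $0<y<1$,
\[
\log|g(y)|\le y\int_{\mathbb R}\log|g(1+it)|\,p_y(t)\,dt,\qquad p_y(t)=\frac{\sin\pi y}{2y(\cosh\pi t+\cos\pi y)}.
\]
Each $p_y$ is a probability density, as is the limit $p_0$.

Fix the path and let $G(z)=G_1(z,s_1)\cdots G_n(z,s_n)$. This is unitary on the imaginary axis. It is bounded on $0\le\re z\le1/2$, since $\re(z-z^3)\ge0$ there. Its derivative $G'(0)=\sum_j\partial_zG_j(0,s_j)$ is Hermitian; let $u$ be a unit top eigenvector. Apply Hirschman's lemma to $g(z)=u^*G(z/2)u$. By Jensen's inequality,
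\[
|g(y)|^{2/y}\le\int\big|G\big(\tfrac{1+it}2\big)\big|^2p_y(t)\,dt.
\]
As $y\downarrow0$, the left side tends to $e^{\lmax(G'(0))}$, and dominated convergence applies on the right. Now take expectations. By the Markov property, $\E|G(z)|^2$ is the inner product in the statement.
\end{proof}

The purpose of the cubic term is the identity
\begin{equation}\label{eq:cubic}
\re(z-z^3)=\tfrac32|z|^2\qquad\text{for }\re z=\tfrac12.
\end{equation}
It lets one fixed matrix $W$ absorb errors of order $|z|^2$ along the entire line.

\section{Bounding the operator norm}\label{sec:operator}
Our first bound is expressed through the function
\[
\chi(y)=\frac{(1-\lambda)(e^y-1)}{1-\lambda e^y}=e^y-1+\frac{\lambda(e^y-1)^2}{1-\lambda e^y},\qquad \lambda e^y<1.
\]

\begin{lemma}\label{lem:LP}
Let $H_j$ be Hermitian $N\times N$ functions with $H_j\preceq bI$, where $\lambda e^b<1$. If $V_j\succeq0$ and $\E\chi(H_j)\preceq V_j$, then $\E\exp\lmax(\sum_j[H_j(s_j)-V_j])\le N$.
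\end{lemma}

\begin{proof}
Drop the index $j$. For $u\in\mathbb C^N$ and a centered $\eta\in L^2(\mu;\mathbb C^N)$, we have $\hat P^{1/2}(u+\eta)=u+\sqrt\lambda\,\eta$. Completing the square pointwise gives
\begin{align*}
\ip{u+\sqrt\lambda\eta}{e^H(u+\sqrt\lambda\eta)}
&=\|\eta\|^2+\ip u{e^Hu}+2\sqrt\lambda\re\ip\eta{(e^H-I)u}-\ip\eta{(I-\lambda e^H)\eta}\\
&\le\|\eta\|^2+u^*(I+\E\chi(H))u.
\end{align*}
Hence $\hat P^{1/2}e^H\hat P^{1/2}\preceq I+V$.

Let $\re z=1/2$, $\mathsf E=(e^{zH})^\otimes$ and $\mathsf D=(e^{-zV/2})^\otimes$. Both are normal, $|\mathsf D|=e^{-V^\oplus/4}$, and $|\mathsf E|=e^{H^\oplus/2}\preceq\frac12(e^H)^\oplus$ by the arithmetic-geometric mean inequality. Applying the preceding bound to the columns of a matrix function and of its adjoint, we get
\[
\hat P^{1/2}|\mathsf E|\hat P^{1/2}\preceq I+\tfrac12V^\oplus\preceq|\mathsf D|^{-2}.
\]
So $|\mathsf E|^{1/2}\hat P^{1/2}\mathsf D$ and $|\mathsf E|^{1/2}\hat P^{1/2}\mathsf D^*$ are contractions. Since $\mathsf E=|\mathsf E|^{1/2}\mathsf U|\mathsf E|^{1/2}$ with $\mathsf U$ unitary, $\hat P^{1/2}\mathsf{DED}\hat P^{1/2}$ is a contraction as well. Apply Lemma \ref{lem:interp} with $G_j=e^{-zV_j/2}e^{zH_j}e^{-zV_j/2}$, using $P=\hat P^{1/2}U\hat P^{1/2}$ and $\hat P^{1/2}\mathbf I=\mathbf I$.
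\end{proof}

\subsection{The tilted chain}\label{sec:tilt}
For the rest of this section, assume $\varepsilon\le\lambda<1$ and put
\[
h=\log(1/\lambda),\qquad b=(1-\varepsilon)h,\qquad q=\lambda e^b<1.
\]
The letters $c,C$ denote positive constants that depend only on $\varepsilon$. Thus $h\le C$, and $h$, $1-\lambda$, $1-q$ are comparable.

Let $f_1,\dots,f_n$ be real functions with $\E f_j=0$ and $|f_j|\le b$, and let $Z=\E e^{\sum_jf_j(s_j)}$. The \emph{tilted law} of $(s_0,\dots,s_n)$ has density $e^{\sum_jf_j(s_j)}/Z$ with respect to the original law. The next lemma describes it within the original space $L^2(\mu)$, so we never need a spectral gap for the tilted chain. Its proof is in the appendix.

\begin{lemma}\label{lem:tilt}
There are numbers $\kappa_1,\dots,\kappa_n\ge1$ with $\prod_j\kappa_j\le CZ$, and nonnegative functions $r_j,\ell_j$ $(0\le j\le n)$ with $r_n=1$, such that the following holds. Define
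\begin{gather*}
T_j=\kappa_j^{-1}Pe^{f_j},\qquad T_{i,j}=T_{i+1}\cdots T_j,\qquad e_{ij}=T_{i,j}^*1-(\E r_i)\ell_j,\\
w_j=\ell_j^2+r_j^2+(1-\lambda^2)\sum_{0\le i<j}e_{ij}^2.
\end{gather*}
\begin{enumerate}
\item $T_jr_j=r_{j-1}$, $T_j^*\ell_{j-1}=\ell_j$, and $\ell_jr_j\,d\mu$ is the tilted law of $s_j$.
\item $\E w_j\le C$.
\item $w_j\le C+\tilde w_j$, where $\tilde w_j\ge0$ and $\sum_j\E\tilde w_j\le Ch^{-2}\sum_j\|f_j\|^2$.
\end{enumerate}
\end{lemma}

\subsection{Perturbing the tilted chain}
\begin{lemma}\label{lem:pert}
Let $X_j$ be Hermitian $N\times N$ functions with $\|X_j(x)\|\le b$. Put
\[
Y_j=X_j-f_jI,\qquad \bar Y_j=\E[\ell_jr_jY_j],\qquad W_j=\E[w_jY_j^2].
\]
There is a constant $C_0$, depending only on $\varepsilon$, such that
\[
\E\exp\lmax\Big(\sum_j\Big[X_j(s_j)-\bar Y_j-\frac{2C_0}{h}W_j\Big]\Big)\le CNZ.
\]
\end{lemma}

\begin{proof}
Let $K=C_0/h$ and $D_j=e^{-K(z-z^3)W_j}$. We apply Lemma \ref{lem:interp} with $G_j=D_je^{zX_j}e^{-z\bar Y_j}D_j$. Fix $z$ with $\re z=1/2$, and set
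\[
\mathsf Z_j=(zY_j)^\oplus,\qquad\bar{\mathsf Z}_j=(z\bar Y_j)^\oplus,\qquad\mathsf B_j=e^{\mathsf Z_j}e^{-\bar{\mathsf Z}_j},\qquad\mathsf D_j=D_j^\otimes.
\]
Then $PG_j^\otimes=\kappa_jT_j\mathsf D_j\mathsf B_j\mathsf D_j$. We construct norms in which each $T_j\mathsf D_j\mathsf B_j\mathsf D_j$ is a contraction.

\medskip\noindent\emph{Step 1: the norms.}
For $\phi\in L^2(\mu;\K)$ write $\phi=r_ja+\eta$, where $a=\E[\ell_j\phi]$. Define
\begin{gather*}
\Gamma_j(\phi)=|a|^2+(1-\lambda^2)\sum_{0\le i<j}|\E[e_{ij}\phi]|^2,\\
Q_j(\phi)=\Gamma_j(\phi)+\|\eta\|^2,\qquad Q_j'(\phi)=\Gamma_j(\phi)+\lambda^2\|e^{f_j}\eta\|^2.
\end{gather*}
Both $Q_j(\phi)$ and $Q_j'(\phi)$ are at least $c\|\phi\|^2$. Neither increases when a fixed contraction of $\K$ is applied to $\phi$.

The decomposition of $T_j\phi$ at time $j-1$ is $r_{j-1}a+T_j\eta$. Moreover, $T_j^*e_{i,j-1}=e_{ij}$ and $\E T_j\eta=\E[e_{j-1,j}\phi]$. Therefore \eqref{eq:P} and $\kappa_j\ge1$ give
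\begin{equation}\label{eq:step1}
Q_{j-1}(T_j\phi)\le Q_j'(\phi).
\end{equation}
It remains to prove
\begin{equation}\label{eq:goal}
Q_j'(\mathsf D_j\mathsf B_j\mathsf D_j\phi)\le Q_j(\phi).
\end{equation}
Indeed, $Q_n(\mathbf I)=N$, since $r_n=1$ and $\E[e_{ij}r_j]=0$. By \eqref{eq:step1} and \eqref{eq:goal}, the inner product in Lemma \ref{lem:interp} is then at most $CN\prod_j\kappa_j\le CNZ$. From now on we drop the index $j$.

\medskip\noindent\emph{Step 2: estimates for $\mathsf B$.}
Put $\mathsf R=\mathsf B-I$, $\mathsf W=|z|^2W^\oplus$, and $[u]=|\mathsf W^{1/2}u|$ for $u\in\K$. We claim that
\begin{gather}
\E[w|\mathsf Ru|^2]+\E[w|\mathsf R^*u|^2]\le C[u]^2,\qquad |\ip{u'}{\E[\ell r\mathsf R]u}|\le C[u'][u],\label{eq:R}\\
|e^{f(x)}\mathsf B(x)u|\le e^b(|u|+C[u]).\label{eq:Bsup}
\end{gather}
First, $|\mathsf Zu|^2\le2|z|^2(|Yu|^2+|uY|^2)$, so $\E[w|\mathsf Zu|^2]\le2[u]^2$. Since $\bar{\mathsf Z}=\E[\ell r\mathsf Z]$ and $\ell r\le w$, also $|\bar{\mathsf Z}u|^2\le2[u]^2$. The operators $\mathsf Z,\bar{\mathsf Z}$ are normal, so their adjoints obey the same bounds. Their spectra lie in the strip $|\re\zeta|\le2b$, on which $|e^\zeta-1|\le C|\zeta|$ and $|e^\zeta-1-\zeta|\le C|\zeta|^2$. Now \eqref{eq:R} follows from $\E w\le C$ and the identities
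\begin{align*}
\mathsf R&=e^{\mathsf Z}(e^{-\bar{\mathsf Z}}-I)+(e^{\mathsf Z}-I),\qquad
\mathsf R^*=e^{-\bar{\mathsf Z}^*}(e^{\mathsf Z^*}-I)+(e^{-\bar{\mathsf Z}^*}-I),\\
\mathsf R&=(e^{\mathsf Z}-I)(e^{-\bar{\mathsf Z}}-I)+(e^{\mathsf Z}-I-\mathsf Z)+(e^{-\bar{\mathsf Z}}-I+\bar{\mathsf Z})+(\mathsf Z-\bar{\mathsf Z}),
\end{align*}
in which the very last term has mean zero under $\ell r\,d\mu$. For \eqref{eq:Bsup}, note that $e^fe^{\mathsf Z}=(e^{zX})^\otimes$ has norm at most $e^b$, and that $|e^{-\bar{\mathsf Z}}u|\le|u|+C[u]$.

\medskip\noindent\emph{Step 3: a bilinear inequality.}
Let $\phi=ra+\eta$ and $\psi=ra'+\eta'$ be decomposed as in Step 1, and let $\omega=\|\mathsf W^{1/2}\phi\|+\|\mathsf W^{1/2}\psi\|$. As $\mathsf W$ does not depend on $x$, each of $[a]$, $[a']$, $\|\mathsf W^{1/2}\eta\|$, $\|\mathsf W^{1/2}\eta'\|$ is at most $C\omega$. The sesquilinear form of $Q'$ is
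\[
Q'(\psi,\cdot)=\ip{\ell a'+\lambda^2e^{2f}\eta'+y}{\cdot},\qquad
y=-\lambda^2\ell\,\E[re^{2f}\eta']+(1-\lambda^2)\sum_ie_i\,\E[e_i\eta'],
\]
and $\|y\|\le C\|\eta'\|$ because $\E w\le C$. Substituting $\mathsf B\phi=\phi+\mathsf Rra+\mathsf R\eta$ gives
\begin{equation}\label{eq:expand}
\begin{aligned}
Q'(\psi,\mathsf B\phi)={}&\Gamma(\psi,\phi)+\lambda^2\ip{e^f\eta'}{e^f\mathsf B\eta}\\
&+\ip{\ell a'}{\mathsf Rra}+\ip{\lambda^2e^{2f}\eta'+y}{\mathsf Rra}+\ip{\ell a'+y}{\mathsf R\eta}.
\end{aligned}
\end{equation}
By \eqref{eq:Bsup}, the second term has modulus at most $q\lambda\|e^f\eta'\|(\|\eta\|+C\omega)$. By \eqref{eq:R}, the third is at most $C\omega^2$ and the fourth is at most $C\omega\|\eta'\|$. For the fifth, write
\[
\ell a'+y=\ell u_*+\sqrt{1-\lambda^2}\sum_ie_iu_i,\qquad u_*=a'-\lambda^2\E[re^{2f}\eta'],\quad u_i=\sqrt{1-\lambda^2}\,\E[e_i\eta'].
\]
Then $[u_*]^2+\sum_i[u_i]^2\le C\omega^2$. By Cauchy--Schwarz, at every point
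\[
|\mathsf R^*(\ell a'+y)|^2\le w\Big(|\mathsf R^*u_*|^2+\sum_i|\mathsf R^*u_i|^2\Big).
\]
So \eqref{eq:R} bounds the fifth term by $C\omega\|\eta\|$. Altogether,
\[
2\re Q'(\psi,\mathsf B\phi)\le Q'(\psi)+Q(\phi)-(1-q)\big(\lambda^2\|e^f\eta'\|^2+\|\eta\|^2\big)+C\omega(\|\eta\|+\|\eta'\|)+C\omega^2.
\]
Since $1-q\ge ch$ and $\lambda e^f\ge c$, the last three terms add up to at most $C\omega^2/h$. Also $\omega^2\le CQ'(\mathsf W^{1/2}\psi)+CQ(\mathsf W^{1/2}\phi)$. For $C_0$ large enough we conclude that
\begin{equation}\label{eq:bil}
2\re Q'(\psi,\mathsf B\phi)\le Q'(\mathsf A\psi)+Q(\mathsf A\phi),\qquad\mathsf A=(I+3K\mathsf W)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: absorbing the error.}
The operator $\mathsf D$ is normal and commutes with $\mathsf W$, and $|\mathsf D|^2=e^{-3K\mathsf W}$ by \eqref{eq:cubic}. Hence $\mathsf{AD}$ and $\mathsf{AD}^*$ are contractions of $\K$. Applying \eqref{eq:bil} to $\mathsf D^*\psi$ and $\mathsf D\phi$ gives
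\[
2\re Q'(\psi,\mathsf{DBD}\phi)\le Q'(\psi)+Q(\phi).
\]
The choice $\psi=\mathsf{DBD}\phi$ yields \eqref{eq:goal}.
\end{proof}

\section{Final bounds}\label{sec:final}
In this section $X_j$ is given by \eqref{eq:X} and $L=\log d$. The explicit constants come from an elementary estimate, proved in the appendix.

\begin{lemma}\label{lem:chi}
If $y<1/\beta$, then $\lambda e^y<1$ and $\chi(y)\le y+\dfrac{\alpha y^2/2}{1-\beta y}$.
\end{lemma}

\subsection{Hoeffding}
\begin{proof}[Proof of Theorem \ref{thm:H}]
For real $x$ let $y=x-\beta x^2/2\le1/(2\beta)$. Then $1-\beta y\ge(1-\beta x/2)^2$, so $y^2/(1-\beta y)\le x^2$. Lemma \ref{lem:chi} gives $\chi(y)\le x+(\alpha-\beta)x^2/2$. Thus Lemma \ref{lem:LP} applies with
\[
H_j=X_j-\tfrac\beta2X_j^2,\qquad V_j=\tfrac{\alpha-\beta}2\,\E X_j^2.
\]
Test $\sum_j[H_j(s_j)-V_j]$ on $v^{\otimes k}$, where $v$ is a top eigenvector of $S$. By \eqref{eq:symbol}, Assumption \ref{a:H} and its consequence $\sigma_k\le\tau_k$, the result is at least $\theta\lmax(S)-\alpha\tau_k^2\theta^2/2$. This proves the first statement.

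For the second, by Markov's inequality it suffices to show that
\[
\log\E e^{\theta\lmax(S)}\le\tfrac32\theta\tau\sqrt{\alpha L}+\alpha\tau_*^2\theta^2/2.
\]
If $d=1$, let $k\to\infty$. Otherwise put $x=\theta\tau\sqrt{\alpha/(2L)}$, so that the first term on the right is $3Lx/\sqrt2$. The left side is at most $L(k+x^2/k)+\alpha\tau_*^2\theta^2/2$. For $x\ge1$, choose an integer $k\in[x/\sqrt2,\sqrt2x]$, for which $k+x^2/k\le3x/\sqrt2$. For $x<1$, use $k=1$ at $\theta/x$ and Jensen's inequality to get the bound $2Lx$.
\end{proof}

\subsection{Bernstein}
\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\chi(y)=\sum_{m\ge1}(1-\lambda)^2\lambda^{m-1}(e^{my}-1)$. So $\chi$ has nonnegative Taylor coefficients, with $\chi(0)=0$ and $\chi'(0)=1$. Consequently $\chi(y)\le y+gy^2$ for $|y|\le\theta\M$, where $g=(\chi(\theta\M)-\theta\M)/(\theta\M)^2$. Apply Lemma \ref{lem:LP} with $H_j=X_j$ and $V_j=g\,\E X_j^2$, and test on $v^{\otimes k}$ as before. This gives $\E e^{\theta\lmax(S)}\le d^ke^{g\theta^2\sigma_k^2}$, which is the first statement.

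By Lemma \ref{lem:chi}, $g\le\alpha/(2(1-\beta\M\theta))$ when $\beta\M\theta<1$. Markov's inequality at $\theta=t/(\alpha\sigma_k^2+\beta\M t)$ gives the second statement. Optimizing $\theta$ exactly \cite[Section 2.4]{BLM} gives
\[
\Pr\Big(\lmax(S)>\sqrt{2\alpha\sigma_k^2x}+\beta\M x\Big)\le d^ke^{-x}.
\]
For $d\ge2$ take $k=\lceil u/L\rceil$ and $x=kL+u$. Then $x\le L+2u$, $x/k\le2L$ and $(1-1/k)x\le2u$, and \eqref{eq:quantile} follows. For $d=1$ we have $\sigma=\sigma_*$, and we take $k=1$, $x=u$.
\end{proof}

\subsection{Reduction to the scalar case}
We will use Lemma \ref{lem:pert} with $f_j=\theta\tr(\rho F_j)$, where $\rho$ is a density matrix, that is, $\rho\succeq0$ and $\tr\rho=1$. The error is a squared distance from $\rho$ to $vv^*$, in a seminorm that itself depends on $\rho$. The next lemma makes this distance small at a low entropy cost.

\begin{lemma}\label{lem:prior}
Let $d\ge2$. Suppose that each density matrix $\rho$ is assigned Hermitian matrices $A^\rho_1,\dots,A^\rho_{d^2}$ with $\sum_a(A_a^\rho)^2\preceq\bar\sigma^2I$, and write $\|B\|_\rho^2=\sum_a(\tr BA_a^\rho)^2$. For every $k\ge1$ there are finitely supported distributions $\pi$ and $(\pi_v)$ on density matrices such that, for all $v$,
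\[
\KL(\pi_v\,\|\,\pi)\le2kL,\qquad\int\|vv^*-\rho\|_\rho^2\,d\pi_v(\rho)\le\frac{2\bar\sigma^2}k.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\bar\sigma=1$. Choose an integer $m$ so large that $\delta=\sqrt{L/m}\le1/(2kd)$. Starting from $H_0=0$, define
\[
\rho_i=e^{H_i}/\tr e^{H_i},\qquad H_{i+1}=H_i+\delta J_i\qquad(0\le i<m).
\]
Under the reference law, given the past, $J_i=\pm dA_a^{\rho_i}$ with a uniform sign and a uniform index $a$. Under the law attached to $v$, reweight this conditional distribution by $1+\delta k\tr(B_iJ_i)$, where $B_i=vv^*-\rho_i$. This is a probability density, since $|\tr B_iJ_i|\le2d$. Write $\E_v$ for the resulting expectation. By the symmetry of the sign,
\[
\E_v[\tr B_iJ_i\mid\text{past}]=\delta k\|B_i\|_{\rho_i}^2,\qquad\E_v[J_i^2\mid\text{past}]\preceq I.
\]
The potential $\Phi_i=\log\tr e^{H_i}-v^*H_iv$ is nonnegative, and $\Phi_0=L$. The Golden--Thompson inequality $\tr e^{A+B}\le\tr e^Ae^B$ and the bound $e^y\le1+y+y^2$ for $|y|\le1$ give
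\[
\Phi_{i+1}-\Phi_i\le-\delta\tr B_iJ_i+\delta^2\tr\rho_iJ_i^2.
\]
Summing and taking expectations, we get $k\delta^2\sum_i\E_v\|B_i\|_{\rho_i}^2\le L+m\delta^2=2L$. Relative entropy is at most $\chi^2$-divergence, so by the chain rule the relative entropy of the two laws is at most $\sum_i\delta^2k^2\E_v\|B_i\|_{\rho_i}^2\le2kL$. Let $\pi$ and $\pi_v$ be the distributions of $\rho_i$, at an independent uniform time $i$, under the two laws. Both claims follow, the first by data processing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The theorem is trivial if $d=1$ or $\sigma=0$, so assume otherwise. We use the notation of Section \ref{sec:tilt}; note that $\theta\M\le b$. For a density matrix $\rho$, apply Lemma \ref{lem:tilt} to $f_j=\theta\tr(\rho F_j)$, and write $Z_\rho$ for $Z$. Since $\sum_j\|f_j\|^2\le\theta^2\sigma^2$, part (3) of that lemma gives
\[
\Big\|\sum_j\E[w_jF_j^2]\Big\|\le C\sigma^2+C\M^2h^{-2}\theta^2\sigma^2\le\bar\sigma^2:=C'\sigma^2,
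\]
where $C'$ depends only on $\varepsilon$. The tensor $\sum_j\E[w_jF_j\otimes F_j]$ is a positive semidefinite form on the $d^2$-dimensional real space of Hermitian matrices, so it equals $\sum_{a\le d^2}A_a^\rho\otimes A_a^\rho$ for some Hermitian $A_a^\rho$. These matrices satisfy the hypothesis of Lemma \ref{lem:prior}, and $\|B\|_\rho^2=\sum_j\E[w_j(\tr BF_j)^2]$.

Let $\Xi_\rho$ be the largest eigenvalue appearing in Lemma \ref{lem:pert}, minus $\log Z_\rho$. Thus $\E e^{\Xi_\rho}\le Cd^k$. For $\mathbf v=v^{\otimes k}$, Jensen's inequality under the tilted law gives
\[
\Lambda_v(\theta)\ge\log Z_\rho+\sum_j\E[\ell_jr_j(\theta v^*F_jv-f_j)]=\log Z_\rho+\sum_j\mathbf v^*\bar Y_j\mathbf v.
\]
By \eqref{eq:symbol}, $\sum_j\mathbf v^*W_j\mathbf v\le\theta^2(\|vv^*-\rho\|_\rho^2+\bar\sigma^2/k)$. Testing on $\mathbf v$ therefore shows that, for every path and all $v$ and $\rho$,
\[
\theta v^*Sv-\Lambda_v(\theta)\le\Xi_\rho+\frac{2C_0\theta^2}h\Big(\|vv^*-\rho\|_\rho^2+\frac{\bar\sigma^2}k\Big).
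\]
Integrate with respect to $\pi_v$, and use $\int\Xi_\rho\,d\pi_v\le\KL(\pi_v\|\pi)+\log\int e^{\Xi_\rho}d\pi$. The resulting bound does not depend on $v$. Hence
\begin{equation}\label{eq:k}
\log\E\exp\Big(\max_v[\theta v^*Sv-\Lambda_v(\theta)]\Big)\le C+3kL+\frac{C\theta^2\sigma^2}{hk}.
\end{equation}

Let $\theta_1=\min\{\sqrt{hL}/\sigma,\,b/\M\}$ and $\Delta_0=\sigma\sqrt{L/h}+\M L/b$, so that $L/\theta_1\le\Delta_0$. If $\theta\ge\theta_1$, take $k=\lceil\theta\sigma/\sqrt{hL}\,\rceil$. Then \eqref{eq:k} is at most $C(L+\theta\sigma\sqrt{L/h})\le C\theta\Delta_0$.

If $\theta<\theta_1$, use $\Lambda_v\ge0$, Jensen's inequality and Theorem \ref{thm:B} with $k=1$. Since $(\chi(b)-b)/b^2\le C/h$, the left side of \eqref{eq:k} is at most
\[
\frac\theta{\theta_1}\log\E e^{\theta_1\lmax(S)}\le\theta\Big(\frac L{\theta_1}+\frac{C\theta_1\sigma^2}h\Big)\le C\theta\Delta_0.
\]
As $h\ge1-\lambda$, this proves \eqref{eq:main}. The upper bound in \eqref{eq:two} follows from
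\[
\theta\lmax(A+S)\le\max_v[\theta v^*Sv-\Lambda_v(\theta)]+\max_v[\theta v^*Av+\Lambda_v(\theta)].
\]
The lower bound is immediate, and \eqref{eq:tail} is Markov's inequality.
\end{proof}

\section{An Application to Covariance Estimation and Markov PCA}
In the bound for offline Markov PCA in \cite[Section 7]{NSW}, the confidence term $\log(1/\delta)$ multiplies a matrix variance. Our results replace it by the weak variance. Let $\mathbf x_j:\mathcal X\to\mathbb R^d$ satisfy $\E\mathbf x_j\mathbf x_j^\top=\Sigma$. Let $v_1$ be a unit leading eigenvector of $\Sigma$, and let $\gamma>0$ be the gap between its two largest eigenvalues.

\begin{corollary}
Suppose Assumptions \ref{a:chain}, \ref{a:F} and \ref{a:B} hold for $F_j=\mathbf x_j\mathbf x_j^\top-\Sigma$. Let $\hat v$ be a unit leading eigenvector of $\frac1n\sum_j\mathbf x_j(s_j)\mathbf x_j(s_j)^\top$. For $\delta\in(0,1)$ and $u=\log(2/\delta)$, with probability at least $1-\delta$,
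\[
1-\ip{\hat v}{v_1}^2\le\frac{32\alpha(\sigma^2\log d+\sigma_*^2u)+8\beta^2\M^2(\log d+2u)^2}{n^2\gamma^2}.
\]
\end{corollary}

\begin{proof}
By the Davis--Kahan theorem in the form of \cite{YWS}, the left side is at most $4\|S\|^2/(n\gamma)^2$. Apply \eqref{eq:quantile} to $S$ and $-S$.
\end{proof}

\section{Discussion}
For $\theta\M<\log(1/\lambda)$, the passage from scalars to matrices costs only a shift in location. For $\theta\M>\log(1/\lambda)$, the exponential moment can be dominated by paths that stay at one state and so select their own eigenvector, and no fixed $v$ detects these paths.

We have not settled the endpoint $\theta\M=\log(1/\lambda)$, or the growth of the best $C_\varepsilon$ as $\varepsilon\to0$. Also, $\Delta$ is optimal only as a function of $\sigma,\M,\lambda$ and $d$. Proposition \ref{prop:sharp}(3) rules out replacing all of $\Delta$ by a multiple of $\E\|S\|$, but we do not know whether its first term alone can be so replaced.

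\appendix
\section{Proofs for Section \ref{sec:results} (Main Results)}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For (1), take the sphere example with $d=\lceil2\theta n\rceil$. The path is constant with probability $\lambda^{n-1}$, so $\E e^{\theta\lmax(S)}\ge\lambda^ne^{\theta n-1/2}$. On the other hand, $\E|v^*x|^{2m}\le m!/d^m$ for $x$ uniform on the sphere. By Jensen's inequality,
\[
e^{\Lambda_v(\theta)}\le\E e^{\theta n|v^*x|^2}\le\sum_{m\ge0}(\theta n/d)^m\le2.
\]

For (2), letting $\theta\downarrow0$ in \eqref{eq:two} shows that any valid shift is at least $\E\lmax(S)$. Let $P=\hat P$ with $\mu$ uniform on $\{\pm1\}^d$, and let $F_j(x)=\operatorname{diag}(x)$. Then $\sigma^2=n$, and the diagonal of $S/\sqrt n$ converges in law to $N(0,\alpha I)$, with bounded second moments. So $\E\lmax(S)\ge c\sqrt{\alpha\sigma^2\log d}$ for large $n$, while the second term of $\Delta$ is negligible.

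Next take the sphere example with $d$ large, $m=\lceil\log d/(2\log(1/\lambda))\rceil$ and $n=m\lceil\sqrt d\,\rceil$. Each of the $\lceil\sqrt d\,\rceil$ blocks of $m$ consecutive states is constant with probability at least $d^{-1/2}$, independently. With probability at least $1-1/e$ some block is constant, and then $\lmax(S)\ge m-n/d\ge m/2$. Since $\tr S=0$, we always have $\lmax(S)\ge0$. Thus $\E\lmax(S)\ge c\log d/(1-\lambda)$, while the first term of $\Delta$ is $O(md^{-1/4})$.

For (3), take simple random walk on a nonbipartite $14$-regular Ramanujan graph with girth greater than $2n$ and $|\mathcal X|\ge n$ vertices \cite{LPS}. It satisfies Assumption \ref{a:chain} with $\lambda=\sqrt{13}/7$. Let $F_j(x)$ be diagonal, with one entry $\mathbf 1\{x=p_j\}-1/|\mathcal X|$ for each nonbacktracking path $(p_1,\dots,p_n)$. Then $\sigma\le1$, so $\Lambda_v(1/2)=O(1)$ by the scalar case of Theorem \ref{thm:B}. The walk never backtracks with probability $(13/14)^{n-2}$, and then $\lmax(S)\ge n-1$. This gives the bound on $\mathcal G(1/2)$.

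If the walk agrees with a path $p$ at times $i<j$, then $s_i$ and $s_j$ are at distance $j-i$, so the walk does not backtrack in between. Hence $\|S\|$ is at most the number of states in the longest nonbacktracking stretch of the walk. By a union bound, this has mean $O(\log n)$.
\end{proof}

\section{Proofs for Section \ref{sec:operator} (Bounding the operator norm)}
\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Set $f_j=0$ outside $1\le j\le n$, so that indices may range over $\mathbb Z$. If $T$ is $Pe^{f_j}$ or its adjoint, then writing $\phi=\E\phi+\phi^\circ$ gives
\begin{equation}\label{eq:cent}
\|(T\phi)^\circ\|\le q\|\phi^\circ\|+C\|f_j\|\,|\E\phi|.
\end{equation}

\medskip\noindent\emph{Step 1: construction of $r_j$.}
Let $u_i=1$ for $i\ge n$ and $u_{i-1}=P(e^{f_i}u_i)$. Put $Z_i=\E u_i$ and $R=\sup_i\|u_i\|/Z_i\in[1,\infty)$. Fix $i<l$ and weight the path law by $u_l(s_l)/Z_l$. For $p\le l$, the weighted mean of $f_p(s_p)$ is $\ip{f_p}{P^{l-p}u_l}/Z_l$, of modulus at most $b\min\{1,\lambda^{l-p}R\}$. Since $Z_i/Z_l$ is the weighted mean of $\exp\sum_{i<p\le l}f_p(s_p)$, Jensen's inequality gives
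\[
\log\frac{Z_l}{Z_i}\le b\sum_{m\ge0}\min\{1,\lambda^mR\}\le(1-\varepsilon)\log R+C.
\]
By \eqref{eq:cent}, $\|u_{i-1}^\circ\|\le q\|u_i^\circ\|+ChZ_i$, so $\|u_i^\circ\|\le C\max_{l\ge i}Z_l$. The two bounds give $R\le CR^{1-\varepsilon}$, and hence $R\le C$.

Thus $\tilde Z_i=\max_{l\ge i}Z_l$ lies between $Z_i$ and $CZ_i$. Define $r_i=u_i/\tilde Z_i$ and $\kappa_j=\tilde Z_{j-1}/\tilde Z_j$. Then $1\le\kappa_j\le e^b$, $\prod_j\kappa_j=\tilde Z_0\le CZ$, $T_jr_j=r_{j-1}$, and $c\le\E r_j\le\|r_j\|\le C$.

\medskip\noindent\emph{Step 2: construction of $\ell_j$.}
Let $\ell_j$ be the constant $\tilde Z_0/Z$ for $j\le0$, and let $\ell_j=T_j^*\ell_{j-1}$ for $j>0$. Part (1) follows from the Markov property; in particular $\ip{\ell_j}{r_j}=1$. The function $\ell_j$ is a multiple of $e^{f_j}P^*e^{f_{j-1}}\cdots P^*e^{f_1}1$. Step 1 for the time-reversed chain therefore gives $\|\ell_j\|\le C\E\ell_j$. It follows that $\E\ell_j\ge c$.

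For $\phi\ge0$ we have the pointwise bound
\begin{equation}\label{eq:minor}
T_{j-m,j}\phi\ge e^{-2bm}P^m\phi=e^{-2bm}(\E\phi+P^m\phi^\circ).
\end{equation}
Apply it to $T_{j,j+m}r_{j+m}=r_j$ and pair with $\ell_j$. We obtain $1\ge e^{-2bm}(c-C\lambda^m)\E\ell_j$. Taking $m=\lceil C'/h\rceil$ with $C'$ large shows that $c\le\E\ell_j\le\|\ell_j\|\le C$.

\medskip\noindent\emph{Step 3: a weak norm.}
Let $|\phi|_j=\E[\ell_j|\phi|]$. Then $|\phi|_j\le C\|\phi\|$ and $|T_j\phi|_{j-1}\le|\phi|_j$, with equality in the latter for $\phi\ge0$. By \eqref{eq:P},
\begin{equation}\label{eq:T2}
\|T_j\phi\|^2\le q^2\|\phi\|^2+Ch(\E|\phi|)^2.
\end{equation}
For $\phi\ge0$, we bound $|\phi|_j=\ip{\ell_{j-m}}{T_{j-m,j}\phi}$ below by \eqref{eq:minor} and above by iterating \eqref{eq:T2}:
\[
e^{-2bm}(c\,\E\phi-C\lambda^m\|\phi\|)\le|\phi|_j\le Cq^m\|\phi\|+Ce^{bm}\E\phi.
\]
Take $m$ to be a large multiple of $1/h$, rounded up. For every $\delta>0$ we get a constant $C(\delta)$, depending only on $\delta$ and $\varepsilon$, such that for all $\phi$
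\begin{equation}\label{eq:ehr}
\E|\phi|\le\delta\|\phi\|+C(\delta)|\phi|_j,\qquad|\phi|_j\le\delta\|\phi\|+C(\delta)\E|\phi|.
\end{equation}
Inserting the first inequality, with $\delta$ small, into \eqref{eq:T2} gives $\|T_j\phi\|^2\le(1-ch)\|\phi\|^2+Ch|\phi|_j^2$. By iteration,
\begin{equation}\label{eq:LY}
\|T_{i,j}\phi\|\le e^{-ch(j-i)}\|\phi\|+C_1|\phi|_j.
\end{equation}

\medskip\noindent\emph{Step 4: mixing.}
Let $\eta$ be real with $\ip{\ell_j}\eta=0$. Suppose first that $\|\eta\|\le4C_1|\eta|_j$, and normalize so that $|\eta|_j=1$. The positive and negative parts satisfy $|\eta_\pm|_j=1/2$, so $\E\eta_\pm\ge c_2$ by \eqref{eq:ehr}. By \eqref{eq:minor}, both functions $T_{j-m,j}\eta_\pm$ are at least $e^{-2bm}(c_2-|P^m\eta_+^\circ|-|P^m\eta_-^\circ|)$. Using $|x-y|=x+y-2\min\{x,y\}$, we get
\[
|T_{j-m,j}\eta|_{j-m}\le1-2e^{-2bm}(c\,c_2-C\lambda^m)\le1-c_3
\]
for $m=\lceil C'/h\rceil$ with $C'$ large. We take $C'$ so large that also $e^{-chm}\le1/4$ in \eqref{eq:LY}. If instead $\|\eta\|>4C_1|\eta|_j$, then \eqref{eq:LY} gives $\|T_{j-m,j}\eta\|\le\|\eta\|/2$.

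In either case, the quantity $|\eta|_j+\frac{c_3}{2C_1}\|\eta\|$ decreases by at least $\frac{c_3}{4C_1}\|\eta\|$ over these $m$ steps. This quantity is comparable to $\|\eta\|$, and orthogonality to $\ell$ is preserved. Iterating, and using \eqref{eq:LY} for the leftover steps, we find $\|T_{i,j}\eta\|\le Ce^{-ch(j-i)}\|\eta\|$. Since $\ip{e_{ij}}\phi=\E T_{i,j}(\phi-r_j\ip{\ell_j}\phi)$, it follows that
\begin{equation}\label{eq:e}
\|e_{ij}\|\le Ce^{-ch(j-i)}.
\end{equation}
This proves part (2).

\medskip\noindent\emph{Step 5: the weights.}
Let $\tilde w_j=2[(\ell_j^\circ)^2+(r_j^\circ)^2+(1-\lambda^2)\sum_{0\le i<j}(e_{ij}^\circ)^2]$. By part (2), $w_j\le C+\tilde w_j$. Since $r_n^\circ=\ell_0^\circ=0$, \eqref{eq:cent} and Young's convolution inequality give
\[
\sum_{j=0}^n\big(\|r_j^\circ\|^2+\|\ell_j^\circ\|^2\big)\le Ch^{-2}\sum_j\|f_j\|^2.
\]
Next, $e_{ii}=1-(\E r_i)\ell_i$ and $e_{ij}=T_j^*e_{i,j-1}$. The same argument, with \eqref{eq:e}, gives
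\[
\sum_{j>i}\|e_{ij}^\circ\|^2\le Ch^{-1}\|\ell_i^\circ\|^2+Ch^{-2}\sum_{j>i}e^{-2ch(j-i)}\|f_j\|^2.
\]
Multiply by $1-\lambda^2\le2h$ and sum over $0\le i<n$ to obtain part (3).
\end{proof}

\section{Proofs for Section \ref{sec:final} (Final bounds)}
\begin{proof}[Proof of Lemma \ref{lem:chi}]
The first claim holds because
\[
\log\frac1\lambda=\frac2\alpha\sum_{m\ge0}\frac{\alpha^{-2m}}{2m+1}\ge\frac2\alpha\sum_{m\ge0}(3\alpha^2)^{-m}=\frac1\beta.
\]
With $\delta=1/(6\alpha)$, the second claim reads $\chi(y)\le y(1+\delta y)/(1-\beta y)$. It is clear if $y=0$ or $1+\delta y\le0$. Otherwise both sides have the sign of $y$, and we may compare reciprocals. Since $1/\chi(y)=\frac12\coth\frac y2-\frac\alpha2$, the claim becomes
\[
\frac12\coth\frac y2-\frac1y=\sum_{m\ge1}\frac{2y}{y^2+4\pi^2m^2}\ge\frac{y/12}{1+\delta y}.
\]
For $y<0$ the sum is at least $y/12$, which suffices. For $0<y<1/\beta\le3/\alpha$ it is at least $(y/12)/(1+y^2/4\pi^2)$, and $y^2/4\pi^2\le\delta y$.
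\end{proof}

\end{document}
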